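# Correlations of Characteristic Polynomials and Integrability: A Proof by Exchange of One Eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov and Kanzieper showed that averaged products of real powers of characteristic polynomials of Hermitean random matrices obey integrable hierarchies of differential equations. We give a short proof. It rests on an integration by parts and on a lemma that moves one eigenvalue between two independent copies of the ensemble. Different test functions in the lemma lead to (i) the bilinear identity with its free parameter, (ii) all the associated hierarchies, (iii) the $\sigma$ forms of Painlevé IV and V, with no integration constant to determine, and (iv) fermionic-bosonic factorisation, with no replica limit. Orthogonal polynomials and determinant representations are not used.

## 1. Introduction

### 1.1. Motivation and definitions

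Averages of characteristic polynomials serve several purposes. (i) They generate spectral statistics of chaotic quantum systems (Andreev and Simons 1995). (ii) They model moments of the Riemann zeta function (Keating and Snaith 2000). (iii) They are the partition functions of zero-dimensional replica theories (Kanzieper 2002). The last application calls for non-integer powers, to which the determinant formulae of Fyodorov and Strahov (2003) do not apply.

Let $\mathcal D\subset\mathbb R$ be a finite union of closed, possibly unbounded intervals. Let $e^{-V}$ be a weight on $\mathcal D$ with all moments finite. For $\varsigma_1,\dots,\varsigma_p\in\mathbb C\setminus\mathcal D$ and $\boldsymbol\kappa\in\mathbb R^p$, put

$$
d\mu(\lambda)=e^{-V(\lambda)}\prod_{\alpha=1}^p(\varsigma_\alpha-\lambda)^{\kappa_\alpha}\,d\lambda,
\qquad
\Pi_n=\frac1{\mathcal N_n}\int_{\mathcal D^n}\Delta_n^2(x)\prod_{i=1}^n d\mu(x_i).
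\tag{1.1}
$$

Here $\Delta_n(x)=\prod_{i<j}(x_j-x_i)$, and $\mathcal N_n$ is the integral at $\boldsymbol\kappa=0$. The branches are continuous in $\lambda$ and locally holomorphic in $\varsigma_\alpha$. Thus $\Pi_n$ is the average of $\prod_\alpha\det^{\kappa_\alpha}(\varsigma_\alpha-\mathcal H)$ over an invariant ensemble of $n\times n$ Hermitean matrices.

Osipov and Kanzieper (2010), cited below as OK, characterised $\Pi_n$ by nonlinear differential equations. They followed the scheme of Adler, Shiota and van Moerbeke (1995) and Adler and van Moerbeke (2001), and added a free parameter suggested by Tu, Shaw and Yen (1996). Their bilinear identity is proved by expressing orthogonal polynomials and their Cauchy transforms through $\tau$ functions. This is the usual short route; see also Kostov (1996) and Eynard, Kimura and Ribault (2015).

More recently, Yang, Zhao and Zhou (2026) derived the Kadomtsev-Petviashvili (KP) property from the Christoffel-Darboux kernel. Sinclair (2026) obtained Hirota equations for $\beta=L^2$ ensembles from an exterior algebra. Painlevé equations for $\Pi_n$ have also been reached through Okamoto's theory (Forrester and Witte 2001, 2002) and through ladder operators (Chen and Feigin 2006, Mu and Lyu 2024).

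### 1.2. Results at a glance

OK contains no numbered theorem. By its main theorem we mean the results of its Sections 2–4, restated in Section 2 below. Its second announced result, the factorisation of the Green function, is proved in Section 5. The proof is simpler in the following respects.

- The bilinear identity becomes a relabelling of integration variables. No auxiliary functions are constructed and no $\tau$ function is divided by. This matters because $\mu$ is complex, so its orthogonal polynomials need not exist.
- The seven hierarchies of OK follow from two monomial test functions.
- The Painlevé $\sigma$ forms follow by substitution, without the theory of Chazy equations.
- Factorisation follows from the same lemma, without continuation in the replica number or parabolic cylinder functions.

Several ingredients are borrowed. Pairing of residues is a familiar way to verify bilinear identities for multi-soliton $\tau$ functions; see Miwa, Jimbo and Date (2000) for the background and Li and Zhang (2022) for a recent instance. Our lemma applies that idea to the eigenvalue integral, with an arbitrary test function. The common value of its two sides is, by Heine's formula, the kind of scalar product from which OK start. The integration by parts is standard (Mironov and Morozov 1990, Adler, Shiota and van Moerbeke 1995), and the substitutions of Section 4 follow OK. The elimination in Section 3.4 uses the Toda-AKNS structure exploited for gap probabilities by Rumanov (2009).

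Appendices C and D of OK record, without derivation, further explicit formulae for the Jacobi and Cauchy weights. We do not recompute those formulae.

### 1.3. Outline

Section 2 states the theorem. Section 3 proves the parts valid for a general weight, and Section 4 transfers them to the spectral parameters. Section 5 treats factorisation.

## 2. Structure of the Theory

*Deformation.*—Put $v(t;z)=\sum_{k\ge1}t_kz^k$ and $d\mu_t=e^{v(t;\lambda)}d\mu$, and define

$$
\tau_n(t)=\frac1{n!}\int_{\mathcal D^n}\Delta_n^2(x)\prod_{i=1}^n d\mu_t(x_i),\qquad \tau_0=1.
\tag{2.1}
$$

The times $t_k$ are formal, and identities are read coefficient by coefficient. The proofs also apply to numerical times when the integrals converge absolutely, residues being taken under the integral sign.

OK allow the potential to depend on the matrix size, and write $\tau_n^{(s)}$ for Eq. (2.1) with potential $V_{n-s}$. In each of their identities $n-s$ is the same for all factors. Fixing $V$ therefore loses no generality.

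*Notation.*—We write $\partial_k=\partial/\partial t_k$, with the convention $\partial_0=n$ on $\tau_n$. The symbol $\operatorname{res}$ denotes the coefficient of $z^{-1}$ at infinity, and $[z^{-1}]=(z^{-1},z^{-2}/2,z^{-3}/3,\dots)$. Schur polynomials are defined by $e^{v(t;z)}=\sum_k s_k(t)z^k$, with $s_k=0$ for $k<0$. Hirota derivatives are defined by $e^{\delta\cdot D}f\circ g=f(t+\delta)g(t-\delta)$, and $S_k=s_k(D_1,D_2/2,\dots)$. Finally,

$$
\vartheta_k=\sum_\alpha\kappa_\alpha\varsigma_\alpha^k,\qquad \kappa=\vartheta_0,\qquad
B_q=\sum_\alpha\varsigma_\alpha^{q+1}\frac{\partial}{\partial\varsigma_\alpha},
$$

$$
F=\log\Pi_n,\qquad \rho=\frac{\Pi_{n+1}\Pi_{n-1}}{\Pi_n^2},\qquad \Lambda=\log\frac{\Pi_{n+1}}{\Pi_{n-1}}.
$$

Formulae containing logarithms hold away from the zeros of their arguments.

**Theorem** (Osipov and Kanzieper).

**(a)** *Bilinear identity.*—For $\ell,m\ge0$ and every $a$,

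$$
\begin{aligned}
&\operatorname{res}\,z^{m-\ell-1}e^{(a-1)v(t-t';z)}\,\tau_{\ell+1}(t+[z^{-1}])\,\tau_m(t'-[z^{-1}])\\
&\qquad=\operatorname{res}\,z^{\ell-m-1}e^{a\,v(t-t';z)}\,\tau_{m+1}(t'+[z^{-1}])\,\tau_\ell(t-[z^{-1}]).
\end{aligned}
\tag{2.2}
$$

In Hirota form,

$$
\sum_{k\ge0}s_k\big(2(a-1)\delta\big)\,e^{\delta\cdot D}S_{k+m-\ell}\,\tau_{\ell+1}\circ\tau_m
=\sum_{k\ge0}s_k(2a\delta)\,e^{-\delta\cdot D}S_{k+\ell-m}\,\tau_{m+1}\circ\tau_\ell .
\tag{2.3}
$$

**(b)** *Hierarchies.*—For $n,k\ge1$ and $q\ge0$,

$$
\tfrac12D_kS_{q+1}\,\tau_n\circ\tau_{n+q}=S_{k+q+1}\,\tau_n\circ\tau_{n+q}=S_{k-q-1}\,\tau_{n+q+1}\circ\tau_{n-1},
\tag{2.4}
$$

$$
S_{q+1}\,\tau_n\circ\tau_{n+q}=0,\qquad (S_k-D_k)\,\tau_n\circ\tau_{n-1}=0.
\tag{2.5}
$$

**(c)** *Virasoro constraints.*—Let $V$ be $C^1$ inside $\mathcal D$. Suppose that $\xi=\sum_{k\ge-1}\xi_k\lambda^{k+1}$ and $\xi V'=\sum_{k\ge0}\eta_k\lambda^k$ are polynomials, or power series that converge on $\mathcal D$ and at the $\varsigma_\alpha$ and may be integrated termwise. Suppose also that $\lambda^j\xi e^{-V}$ vanishes at the ends of $\mathcal D$ for all $j\ge0$. Then

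$$
\Bigg[\sum_{k\ge-1}\xi_k\Big(\sum_{j\ge1}jt_j\partial_{j+k}+\sum_{j=0}^k(\partial_j+\vartheta_j)\partial_{k-j}\Big)-\sum_{k\ge0}\eta_k\partial_k\Bigg]\tau_n
=\sum_\alpha\xi(\varsigma_\alpha)\frac{\partial\tau_n}{\partial\varsigma_\alpha}.
\tag{2.6}
$$

**(d)** *Projection, Gaussian Unitary Ensemble (GUE).*—For the weight $e^{-\lambda^2}$ on $\mathbb R$, every equation in (b) yields a differential equation in $\boldsymbol\varsigma$ for the functions $\Pi_n$. In particular,

$$
B_{-1}^2F=2n(\rho-1),\qquad (1-B_0)B_{-1}F=n\rho\,B_{-1}\Lambda,
\tag{2.7}
$$

$$
\big[B_{-1}^4+8(n-\kappa)B_{-1}^2-4(2B_0-3B_0^2+4B_1B_{-1})\big]F+6(B_{-1}^2F)^2=8n\kappa .
\tag{2.8}
$$

For $p=1$, the function $\varphi=F'(\varsigma)$ satisfies the $\sigma$ form of Painlevé IV,

$$
(\varphi'')^2-4(\varphi-\varsigma\varphi')^2+4\varphi'(\varphi'+2n)(\varphi'-2\kappa)=0.
\tag{2.9}
$$

**(e)** *Projection, Laguerre Unitary Ensemble (LUE).*—Every equation in (b) likewise projects for the weight $\lambda^\nu e^{-\lambda}$ on $[0,\infty)$, $\nu>-1$. Put $B=B_0$, $A=2n+\nu+\kappa$, $b=n(n+\nu)$ and $c=b+n\kappa$. Then

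$$
c+(B^2-B)F=b\rho,\qquad 2Ac+n\vartheta_1+(B-2)(AB+B_1)F=b\rho\,(2A-B\Lambda),
\tag{2.10}
$$

$$
\begin{aligned}
\big[(B^2-B)^2&-\big((\nu+\kappa)^2+4\vartheta_1\big)B^2+2\vartheta_1B+3B_1^2+AB_1(2B-1)-2B_2(2B+1)\big]F\\
&+6(B^2F)^2-4(BF)(B^2F)=n\big[(\nu+\kappa)\vartheta_1+\vartheta_2\big].
\end{aligned}
\tag{2.11}
$$

For $p=1$, the function $\varphi=\varsigma F'-n\kappa$ satisfies the $\sigma$ form of Painlevé V,

$$
(\varsigma\varphi'')^2=\big[\varphi-\varsigma\varphi'+2(\varphi')^2+(2n+\nu-\kappa)\varphi'\big]^2-4\varphi'(\varphi'+n)(\varphi'+n+\nu)(\varphi'-\kappa).
\tag{2.12}
$$

*Remark.*—Part (b) contains the complete list in Section 3.4 of OK. At $q=0$, Eq. (2.4) gives the KP and Toda Lattice hierarchies, and for $k\ge q+1$ their $q$-modified versions. For $k\le q$ its last member vanishes; with the first of Eqs. (2.5), this gives the left and right modified hierarchies. The second of Eqs. (2.5) is the $(-1)$-modified hierarchy.

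The constraints of OK are Eq. (2.6) with $\xi=\lambda^{q+1}f(\lambda)\prod_k(\lambda-c_k')$. Here $V'=g/f$, and the $c_k'$ are the finite endpoints of $\mathcal D$ at which $f\ne0$.

## 3. From Two Copies of the Ensemble to $\tau$ Functions

### 3.1. The exchange lemma

Take two sets of eigenvalues, $x\in\mathcal D^N$ and $y\in\mathcal D^M$, and write

$$
\langle O\rangle_{N,M}=\frac1{N!\,M!}\int O\;\Delta_N^2(x)\,\Delta_M^2(y)\prod_i d\mu_t(x_i)\prod_j d\mu_t(y_j),
\qquad
r(z)=\frac{\prod_j(z-y_j)}{\prod_i(z-x_i)}.
$$

Coincident points form a null set, so the poles of $r$ are the points $u\in x$, and they are simple.

**Lemma.** Let $\Psi(u;x,y)$ be measurable, polynomially bounded, and symmetric in $x\in\mathcal D^{\ell+1}$ and in $y\in\mathcal D^m$. Then

$$
\Big\langle\sum_{u\in x}\Psi(u;x,y)\operatorname{Res}_u r\Big\rangle_{\ell+1,m}
=\Big\langle\sum_{u\in x}\Psi(u;\,y\cup u,\,x\setminus u)\operatorname{Res}_u r\Big\rangle_{m+1,\ell}.
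\tag{3.1}
$$

*Proof.* For $u=x_{\ell+1}$ we have

$$
\Delta_{\ell+1}^2(x)\operatorname{Res}_u r=\Delta_\ell^2(x_1,\dots,x_\ell)\prod_{i=1}^\ell(u-x_i)\prod_{j=1}^m(u-y_j).
$$

The $\ell+1$ poles contribute equally. Hence the left side of Eq. (3.1) is the absolutely convergent integral

$$
\int d\mu_t(u)\,\Big\langle\Psi(u;x\cup u,y)\prod_i(u-x_i)\prod_j(u-y_j)\Big\rangle_{\ell,m}.
$$

The same calculation turns the right side into this integral with the names $x$ and $y$ interchanged. ∎

To apply the lemma, put

$$
P_k=\sum_ix_i^k-\sum_jy_j^k,\qquad h_k=s_k(P_1,P_2/2,\dots).
$$

Inserting $e^{\delta\cdot P}$ shifts the times of the two copies by $\pm\delta$. Thus Hirota derivatives are moments of the $P_k$: for every polynomial $Q$,

$$
Q(D)\,\tau_N\circ\tau_M=\langle Q(P)\rangle_{N,M}.
\tag{3.2}
$$

Taking the logarithm of $r$ gives

$$
r(z)=z^{M-N}\exp\sum_{k\ge1}\frac{P_k}{kz^k},\qquad\text{so}\qquad \operatorname{res}\,z^kr=h_{k+M-N+1}.
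\tag{3.3}
$$

The replacement $(x,y)\mapsto(y\cup u,x\setminus u)$ sends $P_k$ to $2u^k-P_k$. When $\Psi$ is a polynomial in $u$ and the $P_k$, the sum over poles is the coefficient of $z^{-1}$ at infinity. The lemma then reads

$$
\boxed{\;\big\langle\operatorname{res}\,\Psi(z;\{P_k\})\,r(z)\big\rangle_{\ell+1,m}
=\big\langle\operatorname{res}\,\Psi(z;\{2z^k-P_k\})\,r(z)\big\rangle_{m+1,\ell}\;}
\tag{3.4}
$$

### 3.2. Bilinear identity

Take $\Psi=e^{\delta\cdot P+2(a-1)v(\delta;z)}$, whose coefficients in $\delta$ are polynomials. On the right of Eq. (3.4) it becomes $e^{-\delta\cdot P+2a\,v(\delta;z)}$. Expanding in $z$ and using Eqs. (3.2) and (3.3) gives Eq. (2.3).

Alternatively, Eq. (3.3) says that inserting $z^{N-M}r(z)$ shifts the times of the two copies by $\pm[z^{-1}]$. Read in this way, and with $(t+\delta,t-\delta)$ renamed $(t,t')$, the same equality is Eq. (2.2). This proves (a).

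### 3.3. Integrable hierarchies

Let $(\ell,m)=(n-1,n+q)$ with $q\ge-1$. The choices $\Psi=z^k$ $(k\ge0)$ and $\Psi=P_k$ $(k\ge1)$ give

$$
\langle h_{k+q+1}\rangle_{n,n+q}=\langle h_{k-q-1}\rangle_{n+q+1,n-1},
$$

$$
\langle P_kh_{q+1}\rangle_{n,n+q}=\langle2h_{k-q-1}-P_kh_{-q-1}\rangle_{n+q+1,n-1}.
$$

For $q\ge0$ we have $h_{-q-1}=0$, and these are Eq. (2.4). The first relation at $k=0$ and the second at $q=-1$ are Eqs. (2.5). This proves (b).

### 3.4. The lowest equations

Let $T=\log\tau_n$ and $w_\pm=\tau_{n\pm1}/\tau_n$. Numerical subscripts on $T$ denote $t$ derivatives, and a dot denotes $\partial_1$. Expanding $\langle e^{\delta\cdot P}\rangle_{n,n}=e^{T(t+\delta)+T(t-\delta)}$ shows that monomials with an odd number of factors $P_k$ average to zero, and that

$$
\langle P_jP_k\rangle_{n,n}=2\tau_n^2T_{jk},\qquad \langle P_1^4\rangle_{n,n}=\tau_n^2(2T_{1111}+12T_{11}^2).
$$

Recall that $2h_2=P_1^2+P_2$ and $24h_4=P_1^4+6P_1^2P_2+3P_2^2+8P_1P_3+6P_4$. Equation (2.4) at $q=0$ and $k=1,2,3$ therefore gives

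$$
T_{11}=w_+w_-,\qquad T_{12}=\dot w_+w_--w_+\dot w_-,
\tag{3.5}
$$

$$
T_{1111}+6T_{11}^2=4T_{13}-3T_{22}.
\tag{3.6}
$$

One further test function leads to the $\sigma$ forms. With $\Psi=zP_2$ and $(\ell,m)=(n-1,n)$, Eq. (3.4) gives $\langle P_2h_2\rangle_{n,n}=\langle2h_2-P_2\rangle_{n+1,n-1}$. This says that $\frac12D_2^2\,\tau_n\circ\tau_n=D_1^2\,\tau_{n+1}\circ\tau_{n-1}$, or

$$
T_{22}=\ddot w_+w_--2\dot w_+\dot w_-+w_+\ddot w_-+2T_{11}^2 .
$$

Subtract this from $T_{1111}=\partial_1^2(w_+w_-)$ and use Eq. (3.6). The result is $\dot w_+\dot w_-=T_{13}-T_{22}-T_{11}^2$. By Eq. (3.5), $T_{111}^2-T_{12}^2=4w_+w_-\dot w_+\dot w_-$. Hence

$$
T_{111}^2-T_{12}^2=4T_{11}\big(T_{13}-T_{22}-T_{11}^2\big).
\tag{3.7}
$$

### 3.5. Virasoro constraints

Let $\mathcal I(O)$ be the integral (2.1) at $t=0$ with $O(x)$ inserted. We take $O$ smooth, independent of $\boldsymbol\varsigma$, and polynomially bounded together with its gradient. Write $X_k=\sum_ix_i^k$, and let $\xi[x,y]=(\xi(x)-\xi(y))/(x-y)$, with $\xi[x,x]=\xi'(x)$.

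Apply $\sum_i\partial_{x_i}\xi(x_i)+\sum_\alpha\xi(\varsigma_\alpha)\partial_{\varsigma_\alpha}$ to the integrand. The first sum is a divergence and integrates to zero. Logarithmic differentiation then gives

$$
\sum_\alpha\xi(\varsigma_\alpha)\frac{\partial}{\partial\varsigma_\alpha}\mathcal I(O)=\mathcal I\Big(Y_\xi\,O+\sum_i\xi(x_i)\frac{\partial O}{\partial x_i}\Big),
\tag{3.8}
$$

$$
Y_\xi=\sum_{i,j}\xi[x_i,x_j]+\sum_{i,\alpha}\kappa_\alpha\,\xi[x_i,\varsigma_\alpha]-\sum_i(\xi V')(x_i).
$$

For the monomial $\lambda^{k+1}$, the first two sums in $Y_\xi$ add up to $\sum_{j=0}^k(X_j+\vartheta_j)X_{k-j}$. Take $O=e^{\sum t_jX_j}$, so that multiplication by $X_j$ is $\partial_j$. Equation (3.8) becomes Eq. (2.6). This proves (c).

## 4. From $\tau$ Functions to the Spectral Parameters

From now on, derivatives of $T$ are evaluated at $t=0$.

### 4.1. Projection of all the hierarchies

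Let $V'=g/f$, with $f=f_2\lambda^2+f_1\lambda+f_0$ and $g=g_1\lambda+g_0$. Assume that $\lambda^jfe^{-V}$ vanishes at the ends of $\mathcal D$ for all $j\ge0$. Give $X_k$ degree $k$. For $\xi=\lambda^{k-1}f$ with $k\ge1$,

$$
Y_\xi=-KX_k+f_2\sum_{0<j<k}X_jX_{k-j}+\cdots,\qquad
\sum_i\xi(x_i)\frac{\partial X_j}{\partial x_i}=jf_2X_{j+k}+\cdots .
$$

Here $K=g_1-f_2(2n+\kappa)$, and the dots denote terms of lower degree.

For GUE and LUE, $f_2=0$ and $K\ne0$. If $O$ is a monomial in the $X_j$, Eq. (3.8) then expresses $\mathcal I(X_kO)$ through integrals of lower degree and their $\boldsymbol\varsigma$ derivatives. By induction, every $t$ derivative of $\tau_n$ at $t=0$ is a linear differential operator in $\boldsymbol\varsigma$, with polynomial coefficients, applied to $\Pi_n$. So every equation in (b) projects.

For the Jacobi weight, $f_2\ne0$. Choosing one relation (3.8) for each monomial of a given degree produces a linear system with matrix $K-f_2C$, where $C$ is a fixed integer matrix. The same induction works except at finitely many values of $K$ in each degree.

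It remains to write out the lowest equations. For this we need $w_+w_-=\gamma_n\rho$, where $\gamma_n$ is the value of $w_+w_-$ at $\boldsymbol\kappa=0$. By Eq. (3.5), $\gamma_n$ is the value of $T_{11}$ there.

### 4.2. Gaussian Unitary Ensemble

Take $\xi=1,\lambda,\lambda^2$ in Eq. (2.6), divide by $\tau_n$, and differentiate at $t=0$. The three constraints give, respectively,

$$
2T_1=-B_{-1}F,\qquad 4T_{11}=2n+B_{-1}^2F,\qquad 8T_{111}=-B_{-1}^3F,\qquad 16T_{1111}=B_{-1}^4F,
$$

$$
2T_2=n(n+\kappa)-B_0F,\qquad 2T_{12}=(1-B_0)T_1,\qquad 2T_{22}=(2-B_0)T_2,
$$

$$
2T_{13}=T_2+(2n+\kappa)T_{11}-B_1T_1 .
$$

*Toda Lattice and KP equations.*—We have $\gamma_n=n/2$ and $\partial_1\log(w_+/w_-)=-\frac12B_{-1}\Lambda$. So Eqs. (3.5) are Eqs. (2.7). Moreover,

$$
4T_{22}=2n(n+\kappa)+(B_0-2)B_0F,
$$

$$
4T_{13}=n(3n+2\kappa)+\big[(n+\tfrac\kappa2)B_{-1}^2+B_1B_{-1}-B_0\big]F .
$$

Sixteen times Eq. (3.6) is therefore Eq. (2.8).

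*Painlevé IV.*—For $p=1$ these formulae reduce to

$$
4T_{11}=2n+\varphi',\qquad 8T_{111}=-\varphi'',\qquad 4T_{12}=\varsigma\varphi'-\varphi,
$$

$$
16\big(T_{13}-T_{22}-T_{11}^2\big)=\varphi'(2\kappa-\varphi').
$$

Sixty-four times Eq. (3.7) is Eq. (2.9). This proves (d).

### 4.3. Laguerre Unitary Ensemble

Now take $\xi=\lambda,\lambda^2,\lambda^3$. For a nonempty string of indices $J$ with sum $|J|$, the three constraints give, respectively,

$$
T_1=c-BF,\qquad T_{1J}=(|J|-B)T_J,
$$

$$
T_2=AT_1+n\vartheta_1-B_1F,\qquad T_{22}=2T_3+AT_{12}-B_1T_2,
$$

$$
T_3=AT_2+U,\qquad\text{where}\quad U=T_{11}+T_1^2+\vartheta_1T_1+n\vartheta_2-B_2F .
$$

Eliminating $T_3$ from $T_{13}=(3-B)T_3$ and from $T_{22}$, we find

$$
4T_{13}-3T_{22}=(6-4B)U+(3B_1-AB)T_2,
\tag{4.1}
$$

$$
T_{13}-T_{22}=(1-B)U+(B_1-A)T_2.
\tag{4.2}
$$

Below we use $B\vartheta_k=k\vartheta_k$, $B_1\vartheta_1=\vartheta_2$ and $BB_k=B_k(B+k)$.

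*Toda Lattice equations.*—We have $T_{11}=c+(B^2-B)F$, so $\gamma_n=b$. Also $T_{12}=(2-B)T_2$ and $\partial_1\log(w_+/w_-)=2A-B\Lambda$. Thus Eqs. (3.5) are Eqs. (2.10).

*KP equation.*—Since $T_{1111}=(3-B)(2-B)T_{11}$ and $T_{11}=T_1+B^2F$,

$$
T_{1111}+6T_{11}^2-(6-4B)(T_{11}+T_1^2)=(B^2-B)^2F+4T_1B^2F+6(B^2F)^2 .
$$

By Eqs. (3.6) and (4.1), this equals the sum of the following two expressions:

$$
(6-4B)(\vartheta_1T_1+n\vartheta_2-B_2F)=\vartheta_1(2c-2BF+4B^2F)-2n\vartheta_2+2B_2(2B+1)F,
$$

$$
(3B_1-AB)T_2=\big[A^2B^2-AB_1(2B-1)-3B_1^2\big]F+3n\vartheta_2-An\vartheta_1 .
$$

As $A^2-4c=(\nu+\kappa)^2$ and $2c-An=n(\nu+\kappa)$, this is Eq. (2.11).

*Painlevé V.*—For $p=1$ we have $T_1=b-\varphi$, $T_2=AT_1-\varsigma\varphi$ and $U=T_{11}+T_1^2+\kappa\varsigma T_1-\varsigma^2\varphi$. Hence

$$
T_{11}=b-\varphi+\varsigma\varphi',\qquad T_{111}-2T_{11}=-\varsigma^2\varphi'',\qquad T_{12}-2AT_{11}=-\varsigma(\varphi-\varsigma\varphi'+A\varphi').
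$$

The two terms on the right of Eq. (4.2) are

$$
(1-B)U=T_{111}-T_{11}+T_{11}^2+\varsigma^2\varphi'(\kappa-\varphi')+\varsigma^2(\varphi+\varsigma\varphi'),
$$

$$
(B_1-A)T_2=-A(T_{12}-AT_{11})-\varsigma^2(\varphi+\varsigma\varphi').
$$

Equation (3.7) therefore becomes

$$
(T_{111}-2T_{11})^2=(T_{12}-2AT_{11})^2+4\varsigma^2\varphi'(\kappa-\varphi')T_{11},
$$

that is,

$$
(\varsigma\varphi'')^2=(\varphi-\varsigma\varphi'+A\varphi')^2+4\varphi'(\varphi'-\kappa)(\varphi-\varsigma\varphi'-b).
$$

Add $2\varphi'(\varphi'-\kappa)$ inside the square on the right and subtract the excess. Since $(\varphi')^2+(A-\kappa)\varphi'+b=(\varphi'+n)(\varphi'+n+\nu)$, we obtain Eq. (2.12). This proves (e) and completes the proof of the Theorem. ∎

*Remark.*—The boundary conditions follow from Eq. (1.1) by dominated convergence. As the $\varsigma_\alpha$ tend to infinity in closed sectors avoiding the real axis, $\Pi_n\sim\prod_\alpha\varsigma_\alpha^{n\kappa_\alpha}$. For $p=1$, the product $\varsigma\varphi$ tends to $n\kappa$ for GUE and to $n(n+\nu)\kappa$ for LUE.

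## 5. Fermionic-Bosonic Factorisation

Let $\mathbb E$ be the $n\times n$ GUE average, so that $\boldsymbol\kappa=0$ and $t=0$. For $z\notin\mathbb R$ put

$$
G(z)=\mathbb E\operatorname{tr}(z-\mathcal H)^{-1},\qquad Z_\pm(z)=\mathbb E\det{}^{\pm1}(z-\mathcal H).
$$

Factorisation was discovered by Splittorff and Verbaarschot (2003). In Section 5 of OK, replica limits lead to the following formulae.

**Corollary.**

$$
G'=2-2Z_+Z_-=\frac1n\,Z_+'Z_-',\qquad G=zG'+Z_-Z_+'-Z_-'Z_+ .
\tag{5.1}
$$

*Proof.* Divide all brackets by $\tau_n^2$, and recall that $\tau_{n+1}\tau_{n-1}/\tau_n^2=n/2$. Put $\chi(u)=(z-u)^{-1}$ and $P_\chi=\sum_i\chi(x_i)-\sum_j\chi(y_j)$. Equation (3.8) with $\xi=1$ and $\xi=\lambda$ gives $\mathbb EX_1=0$ and

$$
G'=-\langle P_1P_\chi\rangle_{n,n},\qquad G+zG'=-\langle P_2P_\chi\rangle_{n,n},\qquad Z_\pm'=-2\,\mathbb E\big[X_1\det{}^{\pm1}(z-\mathcal H)\big].
$$

We apply the Lemma with $(\ell,m)=(n-1,n)$. By partial fractions, the sums of $\operatorname{Res}_ur$ against $1$, $u$ and $\chi(u)$ equal $P_1$, $h_2$ and $r(z)-1$ on the left of Eq. (3.1). On the right they equal $0$, $1$ and $r(z)$. A superscript in brackets indicates the matrix size.

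(i) The choices $\Psi=P_\chi$ and $\Psi=\chi(u)$ give

$$
\tfrac12\langle P_1P_\chi\rangle_{n,n}=\langle r(z)\rangle_{n+1,n-1}=\langle r(z)-1\rangle_{n,n}.
$$

Hence $G'=-nZ_+^{[n-1]}Z_-^{[n+1]}=2-2Z_+Z_-$.

(ii) The choices $\Psi=\prod_i(z-x_i)^{\pm1}$ give

$$
\mathbb E\big[X_1\det{}^{\pm1}(z-\mathcal H)\big]=\mp\tfrac n2Z_\pm^{[n\mp1]}.
$$

Hence $Z_\pm'=\pm nZ_\pm^{[n\mp1]}$, and (i) yields $G'=Z_+'Z_-'/n$.

(iii) The choice $\Psi=(P_1-2u)(P_\chi-2\chi(u))$ becomes $P_1P_\chi$ on the right, which contributes zero. Using $u\chi(u)=z\chi(u)-1$ and $\langle P_1\rangle_{n,n}=0$ on the left, we get

$$
\langle P_2P_\chi\rangle_{n,n}=4z\langle r(z)-1\rangle_{n,n}-2\langle P_1r(z)\rangle_{n,n}=-2zG'-(Z_-Z_+'-Z_-'Z_+).
$$

This is the last of Eqs. (5.1). ∎

## 6. Conclusions

The bilinear structure of the averages (1.1) comes from one fact: after a residue is taken, the marked eigenvalue interacts with both copies of the ensemble in the same way. The hierarchies, the identity (3.7) behind the $\sigma$ forms, and the factorisation formulae correspond to different test functions in Eq. (3.1). The confinement potential enters only through the integration by parts in Eq. (3.8).

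## References

Adler M, Shiota T and van Moerbeke P 1995 Random matrices, vertex operators and the Virasoro algebra *Phys. Lett. A* **208** 67

Adler M and van Moerbeke P 2001 Hermitian, symmetric and symplectic random ensembles: PDEs for the distribution of the spectrum *Ann. Math.* **153** 149

Andreev A V and Simons B D 1995 Correlators of spectral determinants in quantum chaos *Phys. Rev. Lett.* **75** 2304

Chen Y and Feigin M 2006 Painlevé IV and degenerate Gaussian Unitary Ensembles, arXiv:math-ph/0606064

Eynard B, Kimura T and Ribault S 2015 Random matrices, arXiv:1510.04430

Forrester P J and Witte N S 2001 Application of the $\tau$-function theory of Painlevé equations to random matrices: PIV, PII and the GUE *Commun. Math. Phys.* **219** 357

Forrester P J and Witte N S 2002 Application of the $\tau$-function theory of Painlevé equations to random matrices: PV, PIII, the LUE, JUE, and CUE *Commun. Pure Appl. Math.* **55** 679

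Fyodorov Y V and Strahov E 2003 An exact formula for general spectral correlation function of random Hermitian matrices *J. Phys. A* **36** 3203

Kanzieper E 2002 Replica field theories, Painlevé transcendents, and exact correlation functions *Phys. Rev. Lett.* **89** 250201

Keating J P and Snaith N C 2000 Random matrix theory and $\zeta(1/2+it)$ *Commun. Math. Phys.* **214** 57

Kostov I K 1996 Bilinear functional equations in 2D quantum gravity, arXiv:hep-th/9602117

Li X and Zhang D-J 2022 Elliptic soliton solutions: $\tau$ functions, vertex operators and bilinear identities, arXiv:2204.01240

Mironov A and Morozov A 1990 On the origin of Virasoro constraints in matrix models: Lagrangian approach *Phys. Lett. B* **252** 47

Miwa T, Jimbo M and Date E 2000 *Solitons: Differential Equations, Symmetries and Infinite Dimensional Algebras* (Cambridge: Cambridge University Press)

Mu X and Lyu S 2024 Hankel determinants for a deformed Laguerre weight with multiple variables and generalized Painlevé V equation, arXiv:2410.22780

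Osipov V Al and Kanzieper E 2010 Correlations of RMT characteristic polynomials and integrability: Hermitean matrices *Ann. Phys.* **325** 2251, arXiv:1003.0757

Rumanov I 2009 Universal structure and universal PDE for unitary ensembles, arXiv:0910.4417

Sinclair C D 2026 The Hirota identity for hyperpfaffian $\tau$-functions in charge-$L$ ensembles, arXiv:2603.25866

Splittorff K and Verbaarschot J J M 2003 Replica limit of the Toda lattice equation *Phys. Rev. Lett.* **90** 041601

Tu M H, Shaw J C and Yen H C 1996 A note on integrability in matrix models *Chinese J. Phys.* **34** 1211

Yang D, Zhao J and Zhou J 2026 On determinantal formulas for hermitian random matrices, arXiv:2606.11958
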